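\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sit}[thm]{Situation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rbar}{\overline{\rho}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
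\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}

\title{Congruence numbers of Hilbert modular forms\\ at ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hilbert newforms of parallel weight two and trivial character at an
odd prime~$p$ which is prime to the level but arbitrarily ramified in the base
field. Under the Taylor--Wiles hypothesis and a minimality condition, we
express the $p$-part of the quaternionic congruence number exactly in terms of
the adjoint Bloch--Kato Selmer group and Tamagawa numbers. We also prove the
analogue of Manin's conjecture for Shimura curves at these primes.
\end{abstract}

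\section{Introduction}

Let $f$ be a Hilbert newform of parallel weight~$2$ over a totally real
field~$F$, realised in the cohomology of a Shimura curve or of a finite Shimura
set. Its congruence number~$\eta_f$ measures how far the part belonging to~$f$
is from being a Hecke direct summand of the integral cohomology. For the form
of an elliptic curve on a Shimura curve, it is the modular degree. When
$F=\QQ$, the work of Wiles and Taylor \cite{Wiles,TW} identifies the $p$-part
of the congruence number with the order of a Selmer group of the adjoint
representation. Combined with Hida's formula~\cite{Hida}, this equality
underlies the results on the Bloch--Kato conjecture for adjoint motives
in~\cite{DFG} and, for $p$ unramified in~$F$, in~\cite{Dim}. The proofs show
that the cohomology is free over a Hecke algebra which is a complete
intersection. For arbitrary ramification Kisin~\cite{K3} compared deformation
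rings and Hecke algebras after inverting~$p$, but this does not
determine~$\eta_f$.

We prove an exact formula with no restriction on the ramification of~$p$.
Let $T$ be the trace zero adjoint of the $p$-adic representation~$\rho_f$,
with coefficients in the integers~$\cO$ of a $p$-adic field~$L$, and let $\fD$
be the discriminant of the quaternion algebra. In Situation~\ref{sit} below,
\begin{equation}\label{main}
 \#(\cO/\eta_f)\;=\;\#H^1_f(F,T\otimes L/\cO)\cdot\prod_{v\mid p}\Tam_v
 \cdot\prod_{w\mid\fD}\#(\cO/\varpi^{n_w}).
\end{equation}
Here $\Tam_v$ is the Bloch--Kato Tamagawa number of~$T$, and $n_w$ is the
largest~$n$ such that $G_{F_w}$ acts by scalars on $\rho_f \bmod\varpi^n$.
We also show that an optimal quotient map from the Jacobian of the Shimura
curve to an elliptic curve is smooth on N\'eron models at all places
above~$p$. For modular curves this is equivalent to the $p$-part of Manin's
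conjecture. Mazur's proof of it~\cite{Maz} uses Raynaud's theorem~\cite{Ray}
and so needs ramification index less than $p-1$; see~\cite{CLN} for the full
conjecture over~$\QQ$.

Neither result can be obtained from freeness. We give examples in which the
number of generators of the Hecke module, as well as the number~$\Tam_v$,
grows exponentially with the ramification index. We do not compare automorphic
and motivic periods, which would be needed to pass from~\eqref{main} to the
Bloch--Kato conjecture itself.

The closest earlier results are those of B\"ockle, Khare and Manning
\cite{BKM1,BKM2}, who computed the correction to Wiles's formula caused by
singular deformation rings at primes different from~$p$. The factors at
$w\mid\fD$ in~\eqref{main} go back to their work; see \cite{Moa} for Hilbert
modular forms and \cite{IKM} for the connection with Tamagawa numbers. The
case where the ring at~$p$ is not a complete intersection is explicitly left
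aside in~\cite{BKM2}. Khare and Patrikis~\cite{KP} obtain upper bounds for the
Selmer group, with error terms coming from the singularities of the local
rings.

\subsection*{Overview}

The main point is to deform a finite flat group scheme rather than its generic
fibre, that is, to calculate on Kisin's resolution~$Y$ of the local
deformation ring. In Section~\ref{models} we show that the Hodge bundle is a
square root of the canonical bundle and is generated by global sections, and
that the closed fibre of~$Y$ has no non-trivial double covers. In
Section~\ref{tam} the Jacobian determinant of the resolution is identified
with the Tamagawa number (Theorem~\ref{thmtam}). Section~\ref{hecke} describes
the patched Hecke module by sections of the Hodge bundle. There we use
Manning's idea~\cite{Man} that self-duality determines a patched module up to
$2$-torsion in a class group. A description by the Hodge filtration is also in
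line with the conjectures of Emerton, Gee and Hellmann~\cite{EGH}. The
pairing on the Hecke module then becomes a residue pairing, from which we
obtain~\eqref{main} in Section~\ref{appl} (Theorem~\ref{mainthm}), followed by
the applications to elliptic curves.

\subsection*{Notations}

Throughout, $p$ is an odd prime and $\chi$ the $p$-adic cyclotomic character.
The finite extension $L/\QQ_p$ has ring of integers~$\cO$,
uniformiser~$\varpi$ and residue field~$\FF$. Our results are insensitive to
enlarging~$L$, and we do so whenever convenient. We write $\varepsilon$ for an
element of square zero, $\widehat\Omega$ for continuous differentials
over~$\cO$, and $N^\tf=N/N_\tors$ for an $\cO$-module~$N$. If $N$ is finitely
generated and $N[1/p]$ carries a Haar measure, then $\vol N$ means
$\#N_\tors\cdot\vol N^\tf$.

The groups $H^1_f$ are those of Bloch and Kato~\cite{BK}. For a lattice $T$
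in~$V$, the local groups for $T$ and for $V/T$ are the preimage and the image
of the group for~$V$. By $Z^1_f$ we denote the cocycles with class in~$H^1_f$.

\subsection*{Situations}

The global results are proved in the following setting.

\begin{sit}\label{sit}
Let $\BB$ be a quaternion division algebra over a totally real field~$F$, with
finite discriminant~$\fD$. Let $\fn$ be an ideal prime to~$\fD$, and suppose
that $\fn\fD$ is prime to~$p$. Let $f$ be a Hilbert newform of parallel
weight~$2$, level~$\fn\fD$ and trivial character. Let
$\rho_f:G_F\to\mathrm{GL}_2(\cO)$ be its Galois representation, of
determinant~$\chi$, with reduction~$\rbar$. Put $T=\ad^0\rho_f$ and
$V=T[1/p]$. Assume:
\begin{itemize}
\item $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible, and if $p=5$ the
projective image of~$\rbar$ is neither $\mathrm{PSL}_2(\FF_5)$ nor
$\mathrm{PGL}_2(\FF_5)$;
\item for $w\mid\fn$ the conductor exponent of~$\rbar$ at~$w$ is
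$\mathrm{ord}_w\fn$, and $H^2(F_w,\ad^0\rbar)=0$ if $w^2\mid\fn$.
\end{itemize}
Let $X$ be the Shimura set or curve for $\BB^\times/F^\times$ and an Eichler
order of level~$\fn$. We consider two cases.
\begin{itemize}
\item[(I)] $\BB$ is totally definite, and $H=H^0(X,\cO)_\m$.
\item[(II)] $\BB$ is split at exactly one infinite place, and
$H=H^1(X_{\overline F},\cO)_\m$.
\end{itemize}
Here $\m$ is the maximal ideal attached to~$\rbar$ in the algebra generated by
the $T_w$ with $w\nmid p\fn\fD$, whose localisation at~$\m$ we call~$\TT$.
If $e_f\in\TT[1/p]$ is the idempotent of~$f$, then $\eta_f\subseteq\cO$ is
the annihilator of $e_fH/(H\cap e_fH)$.
\end{sit}

Nothing is assumed at the places dividing~$\fD$. If $f$ has squarefree level,
we may take $\fn=1$, with the case (I) or~(II) dictated by parity. The second
assumption is then empty.

\section{Finite flat models and the Hodge bundle}\label{models}

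Let $K/\QQ_p$ have ramification index~$e$, residue field~$k$ of degree~$r$,
and degree $d=er$. Choose a uniformiser~$\pi$, with Eisenstein polynomial
$P\in W(k)[u]$. Fix a representation $G_K\to\mathrm{GL}_2(\FF)$ admitting a
Barsotti--Tate lift of determinant~$\chi$. Let $R$ be the reduced $\cO$-flat
quotient of its universal lifting ring which parametrises such lifts, and
$\cV$ the universal representation over~$R$.

For an $\cO$-algebra~$Q$ put $\fS_Q=(W(k)\otimes_{\ZZ_p}Q)[[u]]$. It is a
product of copies of~$Q[[u]]$ indexed by $i\in\ZZ/r$. The Frobenius~$\varphi$
is $Q$-linear, sends $u$ to~$u^p$, and maps the factor $i-1$ to the
factor~$i$. If $Q$ is an $R$-algebra killed by a power of~$\m_R$, then
$\cV(-1)\cong\cV^\vee$ gives an \'etale $\varphi$-module $\mathbf D_Q$ over
$\fS_Q[1/u]$. A \emph{model} over~$Q$ is a $\varphi$-stable projective
$\fS_Q$-lattice $\fM=\prod\fM_i$ in~$\mathbf D_Q$ such that the determinant of
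the linearised Frobenius $\Phi:\varphi^*\fM\to\fM$ generates the ideal~$(P)$.
For finite~$Q$, models correspond to self-dual finite flat group schemes with
generic fibre $\cV\otimes Q$. We first collect what is known about them.

\begin{thm}[Kisin; Deligne--Pappas; Caraiani--Emerton--Gee--Savitt]
\label{kisin}\leavevmode
\begin{itemize}
\item[(a)] The ring $R[1/p]$ is regular of dimension $d+3$. Its points in
finite $L$-algebras are the lifts of determinant~$\chi$ which are crystalline
with Barsotti--Tate weights.
\item[(b)] Models are represented by a projective $R$-scheme~$Y$, and
$Y[1/p]=\Spec R[1/p]$. An infinitesimal deformation of a point of~$Y$ with
values in a finite ring is the same as a deformation of $(\fM,\Phi)$ with
constant determinant, together with a lift of the basis of the associated
Galois representation.
\item[(c)] Up to adjoining power series variables, the completed local rings
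of~$Y$ at closed points are completed local rings of a flat local complete
intersection of finite type over~$\cO$, with smooth generic fibre and
geometrically normal special fibre.
\item[(d)] The ring $R/\varpi$ is generically reduced.
\item[(e)] There is a filtered $\varphi$-module $\cD$ over~$R[1/p]$ which
specialises to $D_{\mathrm{cris}}(\cV^\vee)$ over every finite $L$-algebra. One
has $\cD=(\varphi^*\fM/u)[1/p]$ and $\cD_K\cong(\varphi^*\fM/P)[1/p]$, and
$\Fil^1$ is the kernel of~$\Phi$ modulo~$P$.
\end{itemize}
\end{thm}

\begin{proof}
These results are stated in the literature with the determinant fixed only on
inertia. As $p$ is odd, unramified twisting shows that this just adds one
power series variable. Parts (a) and~(b) are in \cite[\S\S2.1, 2.3, 2.4]{K3}.
The local model diagram of \cite[\S2.2]{K3} compares~$Y$ with the scheme of
submodules $\Phi(\varphi^*\fM)/P\fM$ of $\fM/P\fM$. Our determinant condition
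says that this submodule is Lagrangian. We thus obtain the local model of
Deligne and Pappas, which has the properties in~(c) by \cite[\S\S2--4]{DP}.
Part~(d) is the case of trivial type of the generic reducedness theorem
of~\cite{CEGS}, and (e) is in \cite[\S2]{K2}.
\end{proof}

The modules $\fM/\Phi(\varphi^*\fM)$ are locally free of rank~$d$ and
algebraise to a vector bundle on~$Y$. We call its determinant~$\cL$ the
\emph{Hodge bundle}. The map $P\Phi^{-1}$ identifies
$\fM/\Phi(\varphi^*\fM)$ with~$\Fil^1$.

\begin{prop}\label{canonical}
On $\Spec R[1/p]$ we have $\det\widehat\Omega_R\cong\cL^{\otimes2}$.
\end{prop}

\begin{proof}
We work over $R[1/p]$, and write $\Theta$ for the dual of~$\widehat\Omega_R$.
Consider the two complexes of projective modules
\[
 \ad^0\cV\longrightarrow\Theta,\qquad\qquad
 \ad^0\cD\xrightarrow{(1-\varphi,\,1)}\ad^0\cD\oplus\ad^0\cD_K/\Fil^0 .
\]
The first is the derivative of conjugation. The cokernel of the second
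classifies first order deformations of~$\cD$ with constant determinant. A
derivation~$\partial$ gives such a deformation by pull-back along
$1+\varepsilon\partial$, so we have a linear map from~$\Theta$ to the second
cokernel. Over any Artinian quotient~$Q$ of~$R[1/p]$, Theorem~\ref{kisin}(a)
identifies $\Theta\otimes Q$ with $Z^1_f(K,\ad^0\cV_Q)$. By
Theorem~\ref{kisin}(e) and \cite[Cor.~3.8.4]{BK}, our map becomes the
projection to $H^1_f(K,\ad^0\cV_Q)$. It therefore induces an isomorphism of
the two cokernels.

At a closed point~$y$ both kernels are $H^0(K,\ad^0\cV_y)$. Since the
Hodge--Tate weights are distinct, this is non-zero only if
$\cV_y=\psi_1\oplus\psi_2$ after extending scalars. In that case
$H^1_f(K,\psi_1/\psi_2)\oplus H^1_f(K,\psi_2/\psi_1)$ has dimension $d>0$.
Scaling a non-trivial cocycle gives a disc through~$y$ whose other points are
indecomposable. As $R[1/p]$ is regular, both differentials are thus injective
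generically on every component, and hence injective.

The two complexes are therefore resolutions of the same module, and have the
same determinant. As $\ad^0\cV$ and $\bigwedge^2\cD$ are free, we obtain
\[
 \det\Theta\cong\bigotimes_{\sigma:K\to L}
 \Hom(\Fil^1_\sigma,\cD_\sigma/\Fil^1_\sigma)\cong\cL^{\otimes-2}.\qedhere
\]
\end{proof}

Choose a basis $e_1,e_2$ of
$\mathbf D=\varprojlim\mathbf D_{R/\m_R^n}$. The lattices~$\fM_i$ then map
the formal completion of~$Y$ along its closed fibre to $r$ copies of the
affine Grassmannian. For lattices $N,N'$ containing~$N''$ we write
$\det(N:N')=\det(N/N'')\otimes\det(N'/N'')^{-1}$. If $N_0$ is the standard
lattice, the Pl\"ucker bundle of the $i$-th factor is
$\cO_i(1)=\det(N_0:\fM_i)$.

\begin{prop}\label{pluecker}\leavevmode
\begin{itemize}
\item[(a)] On the formal completion, $\cL\cong\bigotimes_i\cO_i(p-1)$. In
particular, every form of degree $(p-1,\dots,p-1)$ in the Pl\"ucker
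coordinates defines an element of $H^0(Y,\cL)$, and these generate~$\cL$.
\item[(b)] There is a set of elements of
$\mathbf D\,\widehat\otimes_R\,H^0(Y,\cL)$ whose values at any $y\in Y(\cO)$
lie in $\fM_y\otimes\cL_y$ and generate it over~$\fS_\cO$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For a $Q[[u]]$-module~$N$, the module
$\varphi^*N=\bigoplus_{0\le j<p}u^j\otimes N$ is, as a $Q$-module, the sum of
$p$ copies of~$N$. Hence
\[
 \det(\fM_i:\Phi\varphi^*\fM_{i-1})\cong
 \cO_i(-1)\otimes\det(N_0:\Phi\varphi^*N_0)\otimes\cO_{i-1}(p).
\]
The middle factor comes from the local ring~$R$ and is trivial. Multiply over
all~$i$ and apply the theorem on formal functions.

(b) The Pl\"ucker coordinates $\Delta_S$ of~$\fM_i$ are indexed by sets~$S$ of
monomials $u^je_1,u^je_2$. Where $\Delta_S$ is invertible, $\fM_i$ has a
topological basis $(b_\sigma)_{\sigma\in S}$ with $b_\sigma-\sigma$ a
combination of monomials outside~$S$. By Cramer's rule, the non-zero
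coefficients of $\Delta_Sb_\sigma$ are Pl\"ucker coordinates up to sign. So
$\Delta_Sb_\sigma$ extends to a global section of $\fM_i\otimes\cO_i(1)$.
Multiply these sections by the forms of degree $p-2$ in the $i$-th factor and
$p-1$ in the others. The products generate by Nakayama's lemma.
\end{proof}

The closed fibre $Y_0=Y\otimes_R\overline\FF$ is known as a Kisin variety. The
use of the Bruhat--Tits tree to study it is due to Pappas and
Rapoport~\cite{PR} and Hellmann~\cite{Hel}; for a different stratification see
Imai~\cite{Imai}.

\begin{prop}\label{covers}
We have $H^1_{\mathrm{\acute et}}(Y_0,\ZZ/2)=0$.
\end{prop}

\begin{proof}
Let $\cT_i$ be the tree of the $i$-th factor of~$\mathbf D_{\overline\FF}$,
viewed as a metric space with edges of length~$1$. Frobenius induces
embeddings $\Phi:\cT_{i-1}\to\cT_i$ which multiply distances by~$p$. The
determinant condition fixes the determinant of each~$\fM_i$. Hence the points
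of~$Y_0$ are the tuples of vertices~$x_i$, of prescribed parities, with
\[
 \mathrm{dist}(x_i,\Phi x_{i-1})\le e\qquad(i\in\ZZ/r).
\]
Projection to the image of~$\Phi$, followed by~$\Phi^{-1}$, is a contraction
$\cT_i\to\cT_{i-1}$. By Banach's fixed point theorem there are points
$o_i\in\cT_i$ such that $\Phi o_{i-1}$ is the point of $\Phi\cT_{i-1}$ nearest
to~$o_i$. Let $c_i$ be its distance from~$o_i$. For every $y\in\cT_{i-1}$,
the geodesic from $o_i$ to~$\Phi y$ is $[o_i,\Phi o_{i-1}]$ followed by
$\Phi[o_{i-1},y]$.

Let $S\subseteq Y_0$ be a non-empty stratum on which the distances
$\delta_i=\mathrm{dist}(o_i,x_i)$ are fixed. Upper bounds on these distances
define closed subsets, so it suffices to prove $H^1_c(S,\ZZ/2)=0$. For
$x\in\cT_i$, let $x[s]$ be the oriented edge on which the geodesic from $o_i$
to~$x$ runs just after time~$s$. Put
$h_i=(\delta_i+c_i+p\delta_{i-1}-e)/2$. The $i$-th inequality says that two
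geodesics agree up to time~$h_i$:
\begin{equation}\label{agree}
 x_i[s]=(\Phi x_{i-1})[s]\qquad\text{for }0\le s<h_i .
\end{equation}
The right hand side is constant if $s<c_i$. Otherwise it is a regular function
of $x_{i-1}[(s-c_i)/p]$.

Consider first $s=0$. If $\delta_i>0$, the edge $x_i[0]$ ranges over $\PP^1$
when $o_i$ is a vertex, and over two points when it is not.
Condition~\eqref{agree} leaves it free, or fixes it, or makes it the image of
$x_{i-1}[0]$ under a morphism. Unless the last alternative occurs for all~$i$,
the free edges are coordinates on the set of solutions. If it does occur for
all~$i$, that set is the fixed locus of a self-map of $\PP^1$ or of two
points. In all cases it is a disjoint union of products of projective lines,
a point being the empty product.

Over each of these components, the times at which the geodesics meet vertices
and the parities of those vertices are fixed. We build all the geodesics
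simultaneously, in order of increasing time. When the $i$-th one reaches a
vertex at a time $0<s<\delta_i$, the possible next edges form an
$\mathbb A^1$-bundle over the previous choices. If $s\ge h_i$, the choice is
free. If $s<h_i$, then \eqref{agree} selects a section of this bundle, because
$(s-c_i)/p<s$ and so the right hand side is already known. Thus $S$ is a
disjoint union of iterated $\mathbb A^1$-bundles over products of projective
lines, and $H^1_c(S,\ZZ/2)=0$.
\end{proof}

\section{Comparing Jacobians and Tamagawa numbers}\label{tam}

This section computes the local terms of~\eqref{main}. Let $x\in Y(\cO)$, and
let $\Omega_{R,x}$ and $\Omega_{Y,x}$ be the conormal modules of the
section~$x$ in $\Spec R$ and in~$Y$. The map between them is an isomorphism
after inverting~$p$. We define the \emph{Jacobian} at~$x$ to be
\[
 j(x)=\#(\Omega_{Y,x})_\tors\cdot[\Omega_{Y,x}^\tf:\Omega_{R,x}^\tf].
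\]
It is a multiple of $\#x^*\Omega_{Y/R}$, and equals it if $\Omega_{Y,x}$ is
free.

We recall the definition of the Tamagawa number \cite{BK,FPR} of
$T=\ad^0\cV_x$. Put $V=T[1/p]$ and $\Lambda=\cO_K\otimes_{\ZZ_p}\cO$. Let
$\mathcal H$ be the de Rham cohomology of the $p$-divisible group with Tate
module~$\cV_x$. It is free of rank~$2$ over~$\Lambda$, and is functorially
isomorphic to $\varphi^*\fM/P$ with its filtration \cite[Thm.~1.4.2]{K4}. The
module
\[
 \ft=\Hom_\Lambda(\Fil^1\mathcal H,\;\mathcal H/\Fil^1\mathcal H)
\]
is a lattice in $t=D_{\mathrm{dR}}(V)/\Fil^0$. Let $\ff$ be the first Fitting
ideal of~$\Fil^1\mathcal H$, and normalise the measure on~$t$ by
$\vol\ft=\#(\Lambda/\ff)$. For an elliptic curve $\mathcal E/\cO_K$ and
$\cO=\ZZ_p$, this gives volume~$1$ to $\Lie(\mathcal E)^{\otimes2}$. With
$D=D_{\mathrm{cris}}(V)$ we have the exact sequence
\begin{equation}\label{bk}
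 0\to H^0(K,V)\to D\to D\oplus t\to H^1_f(K,V)\to0 .
\end{equation}
Any measures on $H^0(K,V)$ and~$D$ induce one on $H^1_f(K,V)$, and
\[
 \Tam(x)=\vol H^1_f(K,T)\,/\,\vol H^0(K,T)
\]
is independent of them.

\begin{thm}\label{thmtam}
For every $x\in Y(\cO)$ we have $j(x)=\Tam(x)$.
\end{thm}

\begin{proof}
Let $A\in M_2(\fS_\cO)$ be a matrix of~$\Phi$ at~$x$, and $A^\dagger$ its
adjugate. In $\mathcal H=\Lambda^2$ we have
$\Fil^1=\ker A=\operatorname{im}A^\dagger\cong\operatorname{coker}A$. So
$\Lambda/\ff$ is the quotient of~$\fS_\cO$ by the entries of~$A$. Define a
complex $C=[C^0\xrightarrow{\partial}C^1]$ of submodules of $M_2(\fS_\cO)$ by
\[
 C^0=\{Z:\tr Z=0\},\qquad C^1=\{B:\tr(A^\dagger B)=0\},\qquad
 \partial Z=A\varphi(Z)-ZA .
\]

We first express $j(x)$ through~$C$. The deformations of the model with
constant determinant are given by $A+\varepsilon B$ with $B\in C^1$, and the
change of basis $1+\varepsilon Z$ adds $\partial Z$ to~$B$. By
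Theorem~\ref{kisin}(b) we get an exact sequence
\[
 0\to H^0(C)\to T\to\Hom(\Omega_{Y,x},\cO)\to H^1(C)\to0 .
\]
It maps to the sequence
\[
 0\to H^0(K,T)\to T\to\Hom(\Omega_{R,x},\cO)\to H^1_f(K,T)\to0,
\]
and $H^0(C)=H^0(K,T)$ by full faithfulness~\cite{K1}. Therefore
$[\Omega_{Y,x}^\tf:\Omega_{R,x}^\tf]=[H^1_f(K,T):H^1(C)]$.

The same description applies to $\Hom(\Omega_{Y,x},L/\cO)$, with $B$ in the
kernel of $\tr(A^\dagger\,\cdot\,)$ on $M_2(\fS_\cO)\otimes L/\cO$. That kernel
is an extension of $\Lambda/\ff$ by the divisible module $C^1\otimes L/\cO$.
Hence $(\Omega_{Y,x})_\tors$ has order $\#(\Lambda/\ff)=\vol\ft$. It remains
to show that
\[
 \vol(C):=\vol H^1(C)/\vol H^0(C)\quad\text{equals}\quad\vol\ft .
\]

Next we study the leading term $\partial_0Z=-ZA$ of~$\partial$. For $B\in C^1$
we have $BA^\dagger=-AB^\dagger$. So, modulo~$P$, the matrix $B$ maps $\Fil^1$
into $\operatorname{im}A\cong\mathcal H/\Fil^1$. Let $\theta_0(B)\in\ft$ be
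the negative of this map. We claim that
\begin{equation}\label{leading}
 0\to C^0\xrightarrow{\partial_0}C^1\xrightarrow{\theta_0}\ft\to0
\end{equation}
is exact. Indeed, $\theta_0(B)=0$ means that $P$ divides~$BA^\dagger$, that
is, $BA^{-1}\in C^0$. For surjectivity, note that $\Lambda$ is Gorenstein of
dimension~$1$ and $\mathcal H/\Fil^1$ is torsion free. Hence any map
$\Fil^1\to\operatorname{im}A\subseteq\Lambda^2$ extends to~$\mathcal H$; lift
the extension to a matrix~$B$. Modulo~$P$ we have
$0=A^\dagger BA^\dagger=\tr(A^\dagger B)A^\dagger$, so $P$ divides
$\tr(A^\dagger B)$. Subtracting a multiple of~$A$ puts $B$ into~$C^1$ without
changing it on~$\Fil^1$.

Finally we compare $C$ with~\eqref{bk}. Put
$\Pi_n=\varphi(A)\cdots\varphi^n(A)$ and $\xi=\lim\Pi_n\Pi_n(0)^{-1}$. The
filtered $\varphi$-module of the model has Frobenius $\varphi(A)(0)$ and
filtration $\xi(\pi)^{-1}\ker A(\pi)$, see \cite[\S1.2]{K1}. Differentiating
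this construction gives a morphism of complexes
\[
 \theta:C\longrightarrow[D\to D\oplus t]
\]
which induces the natural maps on cohomology. Up to sign, its components
in~$D$ are $Z\mapsto\varphi(Z)(0)$ and $B\mapsto\varphi(BA^{-1})(0)$.

Let $B\in u^mC^1$ with $m\ge1$, so that $\theta(B)\in t$. The variation of
$\ker A(\pi)$ contributes $\theta_0(B)$. The variation of~$\xi$, multiplied on
the right by~$\xi^{-1}$, is
\[
 \sum_{n\ge1}\Pi_{n-1}\,\varphi^n(B)\,\Pi_n^{-1}.
\]
As $\det\Pi_n(\pi)$ is $p^n$ times a unit, the $n$-th term has value at~$\pi$
in $\pi^{p^nm-ne}M_2(\Lambda)$. Thus there is an~$N$ such that
$\theta(B)\equiv\theta_0(B)\bmod\pi^{m+1}\ft$ whenever $m\ge N$. Also
$\partial-\partial_0$ maps $u^mC^0$ into $u^{pm}C^1$. The complex
\[
 0\to u^NC^0\xrightarrow{\partial}u^NC^1\xrightarrow{\theta}\pi^N\ft\to0
\]
is complete for the $u$-adic filtration, and its graded pieces are the
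reduction of~\eqref{leading} modulo~$u$. So it is exact. The subcomplex
$u^NC$, which maps to~$t$, therefore contributes $\vol(\pi^N\ft)$
to~$\vol(C)$.

The quotient $C/u^NC$ maps to $[D\to D]$. For $1\le m<N$ its $m$-th graded
piece has differential~$\partial_0$, which is injective with cokernel
$\ft/\pi\ft$. The piece $C/uC$ is a pair of lattices in the two copies of~$D$.
Under this identification $\partial_0$ becomes $\pm1$, so the ratio of their
volumes is again $\#(\ft/\pi\ft)$. Altogether
$\vol(C)=\#(\ft/\pi\ft)^N\vol(\pi^N\ft)=\vol\ft$.
\end{proof}

Assume now Situation~\ref{sit}. For $v\mid p$ we write $R_v$, $Y_v$, $\cL_v$
for the above objects attached to $\rbar|_{G_{F_v}}$, and $j_v$, $\Tam_v$ for
the numbers at the point given by~$\rho_f$. We need analogues for
$w\mid\fn\fD$. Let $R_w^\square$ be the universal lifting ring with
determinant~$\chi$. If $w^2\mid\fn$, we put $R_w=R_w^\square$ and
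$Y_w=\Spec R_w$, and let $\cL_w$ be trivial. Otherwise, for each of the two
unramified characters~$\psi$ with $\psi^2=1$, consider the closed subscheme of
$\PP^1_{R_w^\square}$ of lines on which $G_{F_w}$ acts by~$\chi\psi$. We let
$Y_w$ be their disjoint union and $\Spec R_w$ its scheme-theoretic image, as in
\cite[\S2.6]{K3}, and put $\cL_w=\cO(1)$.

\begin{prop}\label{away}
Let $w\mid\fn\fD$. Then $Y_w$ is formally smooth over~$\cO$ of relative
dimension~$3$. The map $Y_w\to\Spec R_w$ is an isomorphism over $R_w[1/p]$ and
over the generic points of $R_w/\varpi$. Propositions \ref{canonical}
and~\ref{covers} hold for~$Y_w$. Moreover
$\Hom(\Omega_{R_w,x},L)=Z^1_f(F_w,V)$, and $j_w=\#(\cO/\varpi^{n_w})$ if
$w\mid\fD$, while $j_w=1$ if $w\mid\fn$.
\end{prop}

\begin{proof}
We have $H^2(F_w,V)=0$, either by assumption or because the monodromy
of~$\rho_f$ is non-zero. So $Z^1(F_w,V)$ has dimension~$3$ and
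equals~$Z^1_f(F_w,V)$, and the claim on $\Omega_{R_w,x}$ follows from the
others. For $w^2\mid\fn$ these are clear, as there are no obstructions.

In the remaining case, the representations having a given line~$\ell$ form an
affine space under $Z^1(F_w,\cO(1))\otimes\ell^{\otimes2}$. By Kummer theory
this module of cocycles is free of rank~$2$ and compatible with reduction of
coefficients. Thus the formal completion of~$Y_w$ is a completion of affine
bundles over~$\PP^1$ under $\cO(-2)^{\oplus2}$. This gives smoothness and the
canonical bundle~$\cO(2)$. The components of the closed fibre are points or
projective lines. The pair $(\ell,\psi)$ is recovered from the eigenspaces of
Frobenius where $p$ is invertible, and from the inertia invariants where
inertia acts non-trivially. The latter locus is dense in the special fibre
of~$Y_w$.

Finally write
$\rho_f|_{G_{F_w}}=\psi\left(\begin{smallmatrix}\chi&b\\0&1\end{smallmatrix}\right)$.
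The equations for the line through $(1,s)$ are $b(g)s=(\chi(g)-1)s=0$. Hence
$x^*\Omega_{Y_w/R_w}=\cO/\varpi^{n_w}$, and $n_w=0$ if $\rbar$ is ramified
at~$w$.
\end{proof}

\section{The Hecke module}\label{hecke}

We keep Situation~\ref{sit} and let $\Sigma$ be the set of places dividing
$p\fn\fD$. Let $R_F$ be the universal ring for deformations of~$\rbar$ of
determinant~$\chi$ which are unramified outside~$\Sigma$ and come from~$R_v$
for each $v\in\Sigma$. By local-global compatibility there is such a
deformation~$\rho_\TT$ over~$\TT$, and $R_F\to\TT$ is surjective. In case~(I)
put $M=H$. In case~(II), Carayol~\cite{Car} gives a $\TT$-module~$M$ with
$H\cong\rho_\TT^\vee\otimes_\TT M$. In both cases $M$ is $\cO$-free and
$\eta_f$ can be computed from~$M$. All eigenforms in~$M$ are new, so they occur
with multiplicity one in~$M[1/p]$.

\begin{prop}[Taylor--Wiles, Kisin, Manning]\label{patch}
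There are a power series ring $S_\infty$ over~$\cO$ with augmentation
ideal~$\fa$, a power series ring $R_\infty$ over
$\widehat\bigotimes_{v\in\Sigma}R_v$ of the same dimension, a local
homomorphism $S_\infty\to R_\infty$ and an $R_\infty$-module~$M_\infty$ with
the following properties.
\begin{itemize}
\item[(a)] $M_\infty$ is finite free over~$S_\infty$, and
$M_\infty/\fa M_\infty\cong M$.
\item[(b)] $R_\infty/(I+\fa R_\infty)\cong R_F$ for some ideal~$I$
annihilating~$M_\infty$, compatibly with the maps from the~$R_v$ and with the
actions on~$M$.
\item[(c)] $M_\infty\cong\Hom_{S_\infty}(M_\infty,S_\infty)$ as
$R_\infty$-modules.
\end{itemize}
\end{prop}

\begin{proof}
This is the patching construction of \cite[\S3]{K3}, with the self-duality
of \cite[\S4]{Man}. As $p$ is unramified in~\cite{Man}, we recall why the
input is available in general.

By \cite[Lemma~4.11]{DDT} there is a place $w_0\notin\Sigma$ with
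$\mathrm Nw_0\not\equiv1\bmod p$ and
$T_{w_0}^2\not\equiv(1+\mathrm Nw_0)^2\bmod\m$. For a set~$Q$ of Taylor--Wiles
primes, let $M_Q$ be the analogue of~$M$ at the auxiliary level, with its
$p$-group~$\Delta_Q$ of diamond operators. After adding
$\Gamma_0(w_0)$-structure it becomes~$M_Q^{\oplus2}$. Indeed, no form new
at~$w_0$ occurs, and the degeneracy maps followed by the trace maps have unit
determinant $(1+\mathrm Nw_0)^2-T_{w_0}^2$.

At this level no stabiliser has order divisible by~$p$, since
$\mathrm Nw_0\not\equiv1$. As usual, it follows that $M_Q$ is free over
$\cO[\Delta_Q]$ with coinvariants~$M$. Moreover, the Poincar\'e pairing
(summation over~$X$ with the usual weights in case~(I)) is perfect. After
twisting it by the Atkin--Lehner involution at~$Q$, the Hecke and diamond
operators are self-adjoint. By the Krull--Schmidt theorem we get Hecke
equivariant isomorphisms
$M_Q\cong\Hom_{\cO[\Delta_Q]}(M_Q,\cO[\Delta_Q])$. Including them in the
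patching data gives~(c).
\end{proof}

Let $Y_\infty$ be the fibre product over~$R_\infty$ of the schemes
$Y_v\otimes_{R_v}R_\infty$. From now on $\cL$ denotes the tensor product of the
pull-backs of the~$\cL_v$. It is generated by global sections, by
Proposition~\ref{pluecker}(a). The form~$f$ gives a point $x\in Y_\infty(\cO)$
above~$\fa$, and we let $Y'$ be its connected component. We enlarge~$\FF$ so
that the closed fibre of~$Y'$ is geometrically connected.

\begin{prop}\label{module}
The morphism $Y'\to\Spec S_\infty$ is a projective local complete intersection
morphism, \'etale at the generic point of~$x$. There is a decomposition
$M_\infty=M'\oplus M''$ such that the support of~$M''$ does not meet $Y'[1/p]$
and $M'\cong H^0(Y',\cL)$. The pairing on~$M'$ is given by an isomorphism
$\cL^{\otimes2}\cong\omega_{Y'/S_\infty}$ followed by the trace.
\end{prop}

\begin{proof}
By Theorem~\ref{kisin}(c) and Proposition~\ref{away}, the scheme $Y_\infty$ is
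an $\cO$-flat local complete intersection with regular generic fibre and
normal special fibre. So it is normal, and regular outside codimension~$3$.
The special fibre of each connected component is connected by properness, and
hence integral.

By Theorem~\ref{kisin}(d) and Proposition~\ref{away}, each $Y_v\to\Spec R_v$
is an isomorphism outside codimension~$2$ in the target. As $R_\infty$ is flat
over~$R_v$, there is a regular open $U\subseteq\Spec R_\infty$, containing the
generic fibre and with complement of codimension at least~$2$, over which
$Y_\infty\to\Spec R_\infty$ is an isomorphism. Put $U'=U\cap Y'$. The special
fibre of~$Y'$ maps onto the special fibre of an irreducible component of
$\Spec R_\infty$, so it meets~$U$. Since it is irreducible, $Y'\setminus U'$
has codimension at least~$2$ in~$Y'$.

We claim that $\Pic(U')$ has no $2$-torsion. A class killed by~$2$ comes from
an \'etale $\mu_2$-torsor on~$U'$. Purity holds for regular local rings of
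dimension at least~$2$ and for complete intersections of dimension at
least~$3$ \cite[X, Thm.~3.4]{SGA2}, so the torsor extends to~$Y'$. It is
trivial on the geometric closed fibre, by Proposition~\ref{covers} and the
K\"unneth formula. By proper base change it comes from $\Spec\cO$, and its
line bundle is trivial.

As $M_\infty$ is maximal Cohen--Macaulay, it is locally free on~$U$ and equals
its module of sections over~$U$. Let $M'$ and $M''$ be the sections over $U'$
and over $U\setminus U'$. The localisation of $M_\infty/\fa M_\infty$ at the
generic point of~$x$ is $e_fM[1/p]$, which has dimension~$1$. Therefore
$M_\infty$ restricts to a line bundle~$\mathcal N$ on~$U'$, and $\fa$
generates the maximal ideal at that point. Let $R'$ be the quotient
of~$R_\infty$ acting faithfully on~$M'$. It is finite over~$S_\infty$, and
$Y'$ is projective over it. This proves the first assertion.

Proposition~\ref{patch}(c) restricts to an isomorphism
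\[
 M'\cong\Hom_{R'}\big(M',\Hom_{S_\infty}(R',S_\infty)\big).
\]
On~$U'$ it says that $\mathcal N^{\otimes2}\cong\omega_{Y'/S_\infty}$. On
$U'[1/p]$ the latter is $\det\widehat\Omega_{R_\infty}\cong\cL^{\otimes2}$, by
Propositions \ref{canonical} and~\ref{away}. The special fibre of~$U'$ is the
prime divisor defined by~$\varpi$, so
$\mathcal N^{\otimes2}\cong\cL^{\otimes2}$ on all of~$U'$. By the claim,
$\mathcal N\cong\cL|_{U'}$. As $Y'$ is normal, sections and isomorphisms of
line bundles extend from $U'$ to~$Y'$.
\end{proof}

\section{Application to congruence numbers}\label{appl}

\begin{thm}\label{mainthm}
In either case of Situation~\ref{sit},
\[
 \#(\cO/\eta_f)\;=\;\#H^1_f(F,V/T)\cdot\prod_{v\mid p}\Tam_v
 \cdot\prod_{w\mid\fD}\#(\cO/\varpi^{n_w}).
\]
\end{thm}

\begin{proof}
We show that both sides are the order of $\Omega=x^*\Omega_{Y'/S_\infty}$.

The cotangent complex of $Y'/S_\infty$ is locally given by a square matrix.
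Its determinant is a canonical section~$\tau$ of $\omega_{Y'/S_\infty}$, which
corresponds to the usual trace where the morphism is \'etale. Moreover
$\tau(x)$ generates $\mathrm{Fitt}_0(\Omega)\cdot x^*\omega_{Y'/S_\infty}$.
Reduce the pairing of Proposition~\ref{module} modulo~$\fa$. The resulting
perfect pairing on~$M$ satisfies
\[
 \langle e_fm,e_fm'\rangle=m(x)\,m'(x)/\tau(x)\qquad(m,m'\in M').
\]
The summand~$M''$ does not contribute to~$e_fM$. Since $\cL$ is generated by
global sections, the values of the pairing on~$e_fM$ generate
$\mathrm{Fitt}_0(\Omega)^{-1}$. The dual lattice of $e_fM$ is $M\cap e_fM$.
Hence $\eta_f=\mathrm{Fitt}_0(\Omega)$.

On the other hand, $\Omega$ is the cokernel of
$\fa/\fa^2\to\Omega_{Y_\infty,x}$. This map has free source, is an
isomorphism after inverting~$p$, and factors through~$\Omega_{R_\infty,x}$.
The conormal modules for $R_\infty$ and~$Y_\infty$ are the direct sums of the
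local ones and of the same free module. Therefore
\[
 \#\Omega=[\Omega_{R_\infty,x}^\tf:\fa/\fa^2]\cdot\prod_{v\in\Sigma}j_v .
\]
The ideal~$I$ of Proposition~\ref{patch}(b) vanishes on~$U'$, so its image in
$\Omega_{R_\infty,x}$ is torsion. The index above is thus the order of the
quotient of $\Omega_{R_F,x}$ by the images of the $(\Omega_{R_v,x})_\tors$.

The Pontryagin dual of this quotient consists of the classes in $H^1(F,V/T)$
which are unramified outside~$\Sigma$ and whose cocycles restrict, at each
$v\in\Sigma$, to elements of $\Hom(\Omega_{R_v,x}^\tf,L/\cO)$. This last
module is the image of $\Hom(\Omega_{R_v,x},L)=Z^1_f(F_v,V)$. So the dual is
$H^1_f(F,V/T)$. We conclude by Theorem~\ref{thmtam} and
Proposition~\ref{away}.
\end{proof}

For the rest of the article we are in case~(II), and $f$ has rational Hecke
eigenvalues. Let $J$ be the Jacobian of~$X$, which has good reduction at the
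places above~$p$. Let $\phi:J\to E$ be the optimal elliptic quotient attached
to~$f$. The \emph{modular degree} is the integer
$\delta_E=\phi\circ\phi^\vee$.

\begin{cor}\label{degree}
With $T=\ad^0T_pE$ and coefficients in~$\ZZ_p$, the $p$-part of~$\delta_E$ is
\[
 \#H^1_f(F,T\otimes\QQ_p/\ZZ_p)\cdot\prod_{v\mid p}\Tam_v\cdot
 \prod_{w\mid\fD}p^{n_w}.
\]
\end{cor}

\begin{proof}
The inclusion $H\cap e_fH\subseteq e_fH$ is the map $H^1(E)\to H^1(E^\vee)$
induced by $\phi\circ\phi^\vee$. So $\delta_E$ generates~$\eta_f$.
\end{proof}

\begin{thm}\label{manin}
For every $v\mid p$, the homomorphism of N\'eron models over~$\cO_{F_v}$
induced by~$\phi$ is smooth. Equivalently, the pull-back of a N\'eron
differential of~$E$ is part of a basis of the N\'eron differentials of~$J$.
\end{thm}

\begin{proof}
For a lattice~$N$ in a crystalline representation of~$G_{F_v}$, write
$\fM(N)\subseteq\mathbf D(N)$ for its Breuil--Kisin module inside its \'etale
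$\varphi$-module~\cite{K1}. As $\fM(H)$ is free over $W(k)[[u]]$, it is the
intersection of $\mathbf D(H)$ with $\fM(H)[1/p]$. Thus an element of
$\mathbf D(H)$ lies in $\fM(H)$ as soon as its component at each eigenform~$g$
lies in $\fM(e_gH)$.

We have $\mathbf D(H)=\mathbf D\,\widehat\otimes_{R_v}M$. Take the elements of
Proposition~\ref{pluecker}(b), and multiply them by sections of the other
bundles~$\cL_{v'}$ which generate at~$x$. By Proposition~\ref{module} they map
to elements of~$\mathbf D(H)$. If the point~$y$ of~$g$ is not on~$Y'$, their
components at~$g$ vanish. If it is on~$Y'$, then $e_gM=\cL_y$, and the
components are the values at~$y$, which lie in
$\fM_y\otimes\cL_y=\fM(e_gH)$. So our elements belong to~$\fM(H)$. For $g=f$
their components generate. Hence $\fM(H)\to\fM(e_fH)$ is surjective.

This map is induced by $\phi^\vee:E^\vee\to J$. Therefore restriction
along~$\phi^\vee$ is surjective on the first de Rham cohomology of the
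N\'eron models. On the quotients by the Hodge filtration it is the map on Lie
algebras induced by~$\phi$, which is thus surjective.
\end{proof}

We end by showing that the ramified primes really contribute. Recall that the
multiplicity of~$\rbar$ in $J[\m]$ is $\dim_\FF M/\m M$. For $p$ unramified
in~$F$, the places above~$p$ do not affect it~\cite{Man}.

\begin{cor}\label{super}
Suppose that $E$ is isogenous to the base change of an elliptic curve
over~$\QQ$ with good supersingular reduction at~$p$. Let $e_v$ be the
ramification index of $v\mid p$. Then
\[
 \prod_{v\mid p}(\mathrm Nv)^{\lfloor e_v/p\rfloor}\ \text{ divides }\ \delta_E,
 \qquad\text{and}\qquad
 \dim_\FF M/\m M\ \ge\ \prod_{v\mid p}(\mathrm Nv)^{\lfloor e_v/(p+1)\rfloor}.
\]
\end{cor}

\begin{proof}
As $\rbar$ is irreducible, the isogeny may be taken of degree prime to~$p$.
Fix $v\mid p$ and use the notation of Section~\ref{models}. Over the maximal
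unramified extension, $E[p]$ is an $\FF_{p^2}$-vector space scheme with
Raynaud parameters of valuations $0$ and~$e$ \cite{Ray}. So the reduction
modulo~$\varpi$ of the model at~$x$ has a basis $e_1,e_2$ in which the
Frobenius matrices are
\[
 A_i=\begin{pmatrix}0&b_iu^e\\ b_i'&0\end{pmatrix}
\]
with units $b_i,b'_i$. We use a lift of this basis to define the Pl\"ucker
coordinates. For polynomials~$g_i$ of degree less than~$n$, consider the
lattices
\[
 \langle e_1+u^{-n}g_ie_2,\ e_2\rangle\qquad(i\in\ZZ/r).
\]
Their Frobenius matrices are
\[
 A_i+b_i\begin{pmatrix}u^{e-pn}\varphi(g_{i-1})&0\\
 -u^{e-(p+1)n}g_i\varphi(g_{i-1})&-u^{e-n}g_i\end{pmatrix}.
\]

First take $n=\lfloor e/p\rfloor$ and $g_i\in\varepsilon\FF[u]$. The matrices
are integral, so $x^*\Omega_{Y_v/R_v}$ needs at least $rn$ generators. As
$R_v$, $Y_v$ and~$x$ are defined over~$\ZZ_p$, Theorem~\ref{thmtam} shows that
$p^{rn}$ divides the number~$\Tam_v$ of Corollary~\ref{degree}.

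Now take $n=\lfloor e/(p+1)\rfloor$. The matrices are integral for all~$g_i$,
so we get a copy of $(\mathbb A^n)^r$ in the closed fibre, passing through the
reduction of~$x$. Restricting sections to the product of these spaces over all
$v\mid p$ factors through $M'/\m_{R_\infty}M'$, a summand of $M/\m M$. On one
factor~$\mathbb A^n$, write $g=\sum a_ju^j$, with $a_j=0$ for $j<0$. The
Pl\"ucker coordinates restrict to the minors of all sizes of the $n\times n$
matrix $(a_{j-i})$, including the empty minor~$1$. By
Proposition~\ref{pluecker}(a), it suffices to show that the products of $p-1$
minors span a space of dimension at least~$p^n$.

Give $a_j$ the weight~$j^2$. By the rearrangement inequality, the minor with
rows $1,\dots,m$ and columns $s_1<\dots<s_m$ has $\prod a_{s_j-j}$ as its
unique term of least weight. Put $z_j=a_{n-j}$ for $1\le j\le n$, and
$z_{n+1}=1$. Then every product of $\beta$ of the~$z_j$, all with
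$j\ge\beta$, is the term of least weight of a minor. Choose
\[
 1\le\beta_1\le\dots\le\beta_{p-1}\le\beta_p=n+1 .
\]
For each $l<p$, choose a non-decreasing list of $\beta_l$ indices which starts
with~$\beta_l$ and is bounded by~$\beta_{l+1}$. There are
$\binom{\beta_{l+1}-1}{\beta_l-1}$ such lists. The concatenation of the lists
is non-decreasing, so all the choices can be read off successively from the
product of the corresponding~$z_j$. We thus obtain products of $p-1$ minors
with distinct terms of least weight, and these are linearly independent. Their
number is that of the chains $S_1\subseteq\dots\subseteq S_{p-1}$ of subsets
of $\{1,\dots,n\}$, which is~$p^n$.
\end{proof}

For example, let $p=3$ and let $F$ be the real subfield of
$\QQ(\zeta_{3^{n+1}})$ for some $n\ge1$. It has degree~$3^n$ and is totally
ramified at~$3$. The curve $X_0(17)$ is supersingular at~$3$, and its
mod~$3$ representation is surjective and ramified at~$17$. These properties
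persist over~$F$, so its base change satisfies Situation~\ref{sit}(II) with
$\fD=1$ and $\fn=(17)$. The modular degree is divisible by $3^{3^{n-1}}$, and
the multiplicity of $E[3]$ in $J[\m]$ is at least $3^{\lfloor3^n/4\rfloor}$.
Nevertheless the parametrisation is smooth on N\'eron models at~$3$, and the
$3$-part of its degree is given by Corollary~\ref{degree}.

\end{document}
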